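\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\R{{\mathcal R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\kk{{\Bbbk}}
\def\mP{{\mathsf P}}
\def\mS{{\mathsf S}}
\def\barP{\overline{\mP}}
\def\bg{{\mathbf g}}
\def\br{{\mathbf r}}
\def\tp{{\mathsf t}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title[The minifolds of Euler degree 72]{A short proof of regularity for the noncommutative Fano minifolds of Euler degree 72}
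\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative algebraic geometry, Artin--Schelter regular algebras}
\subjclass[2020]{14A22}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loginov and Orlov that the $\ZZ$-algebras $\L(p,q)$ are Koszul and Artin--Schelter regular and define noncommutative Fano minifolds of Euler degree $72.$ A single dimension count shows that a normalizing sequence is regular and that the complex of the potential is exact. The same complex determines the Serre functor.
\end{abstract}

\maketitle

\section*{Introduction}

Loginov and Orlov showed that the Euler degree of a three-dimensional noncommutative minifold is one of $22,40,54,64,72,$ and that the last value has no commutative realization \cite{LO1}. A family $\mathsf M_{72}(p,q)$ of that degree was announced by Orlov, see \cite[Section 7.2]{LO1}, and constructed in \cite{LO2}. We give a simpler proof of the three main results of \cite{LO2}.

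Throughout, the field $\kk$ is algebraically closed of characteristic zero, and $p,q\in\kk^*$ are arbitrary. The quadratic $\ZZ$-algebra $\L=\L(p,q),$ its periodicity $\theta$ of degree two, and its even section algebra $\widetilde R$ are recalled in Section \ref{sec:algebra}.

\begin{introtheorem}\label{A}
The $\ZZ$-algebra $\L$ is Koszul. It is AS-regular, with dimension and Gorenstein parameter both equal to $4.$
\end{introtheorem}

\begin{introproposition}\label{B}
The section algebra $\widetilde R$ is a noetherian AS-Gorenstein quadratic Koszul algebra. Its growth is polynomial:
\[
 \dim\widetilde R_m=\tfrac32(m+1)^3-\tfrac12(m+1),\qquad m\ge0.
\]
\end{introproposition}

Let $\D=\D(\QGr\L)^c,$ and let $\barP_i\in\D$ be the image of the module $e_i\L.$

\begin{introtheorem}\label{C}
There is a smooth proper three-dimensional noncommutative Fano minifold $\mathsf M_{72}(p,q)$ with $\Perf(\mathsf M_{72}(p,q))\simeq\D,$ and the following hold.
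\begin{enumerate}
\item The collection $(\barP_3,\barP_2,\barP_1,\barP_0)$ is full, strong and exceptional, its helix is geometric, and its Euler matrix is
\[
 A=\begin{pmatrix}1&3&11&18\\0&1&6&11\\0&0&1&3\\0&0&0&1\end{pmatrix}.
\]
\item For the Serre functor $S,$ one can choose identifications $S(\barP_i)\simeq\barP_{i+4}[3]$ so that $S(f)=\theta^2(f)[3]$ for all $f:\barP_i\to\barP_j.$
\item The anticanonical algebra of $\barP_0$ is $R=\widetilde R^{(2)}.$
\item The functor $T=S^{-1}[3]$ acts maximally unipotently on $K_0(\D)\otimes\QQ,$ and the Euler degree equals $72.$
\end{enumerate}
\end{introtheorem}

The proof in \cite{LO2}, the only one we know of, goes through the quadratic dual of $\L.$ The dual is identified with a Veronese subalgebra of a truncated quantum polynomial algebra, shown to be Koszul by a PBW argument and three successive quotients, and then shown to be Frobenius. The resulting Hilbert series proves that a normalizing sequence $t$ of $\L$ is regular. Noetherianity is obtained from an iterated Ore extension, and the Serre functor from the stable category of the dual.

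We use neither the dual, nor Ore extensions, nor stable categories. The potential gives an explicit complex $K$ of length four. Its right end is exact by the definition of $\L,$ and its left end is exact modulo $t$ by divisibility of monomials. In an induction on the degree, the Euler characteristic of $K$ then reads
\[
 \dim H_2(K)+\dim\ker(t)=0,
\]
so both terms vanish. As $K$ is linear and self-dual, Theorem \ref{A} follows.

The sequence $t,$ the description of $\L/(t),$ and the resulting basis of $\L$ are due to Loginov and Orlov \cite[Section 4]{LO2}; we reprove them in a symmetric form. We also follow them in using the Rees lemma for Proposition \ref{B} and the general theory of helices \cite{BP,ELO} for Theorem \ref{C}. The complex of a potential, and the link between its cyclic symmetry and the Nakayama automorphism, appear in \cite{DV,BSW}. The idea of proving exactness of a complex together with regularity of a normal element comes from the three-dimensional theory of Artin, Tate and Van den Bergh \cite[proof of Theorem 6.8]{ATV}. In dimension four, exactness at the middle term is deduced from a known Hilbert series in \cite[Lemma 2.5]{Zh}, and normal extensions of regular algebras are studied in \cite{CKS,GK}. In our argument the Hilbert series is not known in advance, and the quotient is not required to be regular.

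The three statements are established in Sections \ref{subsec:AS}, \ref{subsec:section}, and \ref{sec:minifold}, in this order.

\section{Preliminaries}

We follow the conventions of \cite{LO2}. The results quoted in Sections \ref{subsec:graded} and \ref{subsec:helices} are not needed for Theorem \ref{A}.

\subsection{\texorpdfstring{$\ZZ$-algebras}{Z-algebras}}
A connected $\ZZ$-algebra $\A=\bigoplus_{i\le j}\A^i_j$ has finite-dimensional components, products $\A^i_j\otimes\A^j_k\to\A^i_k,$ and $\A_i^i=\kk e_i.$ The right module $\mP_i=e_i\A$ has components $(\mP_i)_j=\A^i_j$ and simple quotient $\mS_i,$ and $\Hom(\mP_j,\mP_i)=\A^i_j.$ We call $\A$ \emph{noetherian} if all modules $e_i\A$ and $\A e_i$ are noetherian. The functor $\pi$ sends a right module to its image in $\QGr\A,$ the quotient of the module category by torsion modules.

A quadratic algebra $\A$ is \emph{Koszul} if the $n$th term of the minimal resolution of each $\mS_i$ is a sum of copies of $\mP_{i+n}.$ The algebra $\A$ is \emph{AS-regular} of dimension $d$ and Gorenstein parameter $e$ if it has polynomial growth and global dimension $d,$ the only nonzero groups $\Ext^n(\mS_i,\mP_j)$ are $\Ext^d(\mS_i,\mP_{i+e})=\kk,$ and likewise for left modules.

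The global dimension is the supremum of the projective dimensions of the $\mS_i.$ Indeed, tensoring a module with the minimal bimodule resolution of $\A$ gives a projective resolution, which is minimal in the case of $\mS_i.$

\subsection{Graded algebras}\label{subsec:graded}
A connected graded algebra $B$ is \emph{AS-Gorenstein} with parameters $(d,e)$ if, on both sides, it has injective dimension $d$ and $\underline{\Ext}^\bullet_B(\kk,B)$ equals $\kk(e),$ placed in cohomological degree $d.$ The next two statements are the graded Rees lemma \cite[Section 3.4 and Theorem 3.6(1)]{Lv} and Priddy's theorem \cite[Chapter 4, Theorem 3.1]{PP}.

\begin{proposition}\label{rees}
Let $B$ be noetherian, and let $s\in B_1$ be a regular normal element. If $B/(s)$ is AS-Gorenstein with parameters $(d,e),$ then $B$ is AS-Gorenstein with parameters $(d+1,e+1).$
\end{proposition}

\begin{proposition}\label{priddy}
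Fix an ordered basis of $B_1$ and a set of admissible words of length two. Suppose that every other word of length two is a linear combination of lexicographically smaller words, and that the words whose adjacent pairs are all admissible form a basis of $B.$ Then $B$ is quadratic and Koszul.
\end{proposition}

\subsection{Helices and minifolds}\label{subsec:helices}
Let $\mathsf X$ be a smooth proper DG algebra with Serre functor $S,$ and put $T=S^{-1}[3].$ A full exceptional collection of length four in $\Perf(\mathsf X)$ extends to a \emph{helix} $(E_i)_{i\in\ZZ}$ with $E_{i+4}\simeq TE_i,$ any four consecutive terms of which form an exceptional collection \cite[Section 1]{BP}. The helix is \emph{geometric} if $\Hom(E_i,E_j[n])=0$ whenever $i\le j$ and $n\ne0.$

The following notions come from \cite{LO1}. One calls $\mathsf X$ a three-dimensional \emph{minifold} if it has such a geometric helix and $T$ acts on $K_0\otimes\QQ$ by a single unipotent Jordan block. If $A$ is the Euler matrix of the collection, the \emph{Euler degree} $D$ is defined by $\operatorname{adj}(A+A^\tp)=Dvv^\tp,$ where $v$ is a primitive integral vector spanning $\ker(A+A^\tp).$

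The \emph{anticanonical algebra} of an exceptional object $E$ is $R=\bigoplus_{m\ge0}\Hom(E,T^mE),$ with product $f\star g=T^n(f)g$ for $g\in R_n.$ One calls $\mathsf X$ \emph{Fano} if, for some such $E,$ the groups $\Hom(E,T^mE[n])$ vanish for $m\ge0,$ $n\ne0,$ and
\begin{equation}\label{eq:fano}
 F\longmapsto\pi\Bigl(\bigoplus_{m\ge0}\mathbf R\Hom(E,T^mF)\Bigr)
\end{equation}
is an equivalence $\D(\mathsf X)\to\D(\QGr R).$

For the first part of the next theorem, see \cite[Theorem 4.5]{BP} and \cite[Theorem 8.14 and Proposition 8.21]{ELO}; for the second, see \cite[Lemma 3.5]{VB}.

\begin{theorem}\label{helix}
Let $\A$ be a noetherian Koszul AS-regular $\ZZ$-algebra of dimension and Gorenstein parameter $4,$ and let $B=\bigoplus_{0\le i,j\le3}\A^i_j.$
\begin{enumerate}
\item The objects $\barP_i=\pi(\mP_i)$ give a full strong exceptional collection $(\barP_3,\ldots,\barP_0)$ in $\D(\QGr\A)^c,$ and $\mathbf R\Hom(\bigoplus_{i=0}^3\barP_i,-)$ is an equivalence $\D(\QGr\A)\to\D(B).$ The helix of this collection is $(\barP_{-i})_{i\in\ZZ}.$ It is geometric, and $\Hom(\barP_j,\barP_i)=\A^i_j$ for $i\le j.$
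\item Restriction to the indices divisible by $4$ gives $\QGr\A\simeq\QGr\A_{4\ZZ}.$
\end{enumerate}
\end{theorem}

\section{The algebra \texorpdfstring{$\L$}{L} and its potential}\label{sec:algebra}

In this section, we write the relations of $\L$ in a symmetric form and attach a complex to the potential.

\subsection{Generators and relations}
The indices $a,b,c\in\{1,2,3\}$ are added modulo $3.$ Put $\mu_{a,a+1}=q$ and $\mu_{a+1,a}=p.$ For distinct $a,b,c,$ we have
\begin{equation}\label{eq:mu}
 \mu_{ab}=\mu_{bc}=\mu_{ca},\qquad \mu_{ab}\mu_{ba}=pq.
\end{equation}
Let $V$ have basis $x_a,$ and let $U$ have basis $u^{ab}=u^{ba},$ so that $\dim V=3$ and $\dim U=6.$ We call these basis vectors \emph{generators}. For $a\ne b,$ put
\begin{align*}
 r_{ab}&=x_au^{bb}-\mu_{ab}\,x_bu^{ab},& r_0&=x_1u^{23}+x_2u^{13}+x_3u^{12},\\
 s_{ab}&=u^{bb}x_a-\mu_{ba}\,u^{ab}x_b,& s_0&=u^{23}x_1+u^{13}x_2+u^{12}x_3.
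\end{align*}
The $\ZZ$-algebra $\L$ is generated by spaces $G_i=\L^i_{i+1}$ with relations $\R_i\subset G_i\otimes G_{i+1}.$ For even $i,$ we take $G_i=V$ and $\R_i=\langle r_{ab},r_0\rangle.$ For odd $i,$ we take $G_i=U$ and $\R_i=\langle s_{ab},s_0\rangle.$ In both cases the seven relations have disjoint supports, so they form a basis of $\R_i.$

This is the algebra of \cite[Section 2]{LO2} with bars omitted; the tensors $\mathrm r_1,\ldots,\mathrm r_7$ there are $r_{13},r_{12},r_{23},r_{21},r_{32},r_{31},r_0,$ and similarly for $s.$

The periodicity $\theta:\L^i_j\to\L^{i+2}_{j+2}$ sends each word to the same word, and we usually omit it. The section algebra is $\widetilde R=\bigoplus_{m\ge0}\L^{-2m}_0,$ with concatenation of words as product.

Reversing a word turns $r_{ab}$ and $s_{ab}$ into $s_{ab}$ and $r_{ab}$ with $p$ and $q$ interchanged. Hence reversal defines an anti-isomorphism
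\begin{equation}\label{eq:reversal}
 \L(p,q)\longrightarrow\L(q,p),\qquad e_i\longmapsto e_{1-i}.
\end{equation}

\subsection{The potential}
Define $\Phi_i\in G_i\otimes\cdots\otimes G_{i+3}$ by
\[
 \Phi_i=\sum r_{ab}r_{ac}+pq\,r_0r_0\quad(i\text{ even}),\qquad
 \Phi_i=\sum s_{ab}s_{ac}+pq\,s_0s_0\quad(i\text{ odd}),
\]
where $(a,b,c)$ runs over the six orderings of $\{1,2,3\}.$ The tensor $\Phi_0$ is the potential of \cite{LO2}.

\begin{lemma}\label{cyclic}
Moving the first tensor factor to the end takes $\Phi_i$ to $\Phi_{i+1}.$
\end{lemma}
\begin{proof}
After expanding and renaming the indices, we get
\begin{align*}
 \Phi_0=\sum\bigl(&x_au^{bb}x_au^{cc}-\mu_{ab}x_au^{cc}x_bu^{ab}-\mu_{ab}x_bu^{ab}x_au^{cc}\\
 &+pq\,(x_bu^{ab}x_cu^{ac}+x_cu^{ab}x_bu^{ac}+\tfrac12x_au^{bc}x_au^{bc})\bigr),\\
 \Phi_1=\sum\bigl(&u^{bb}x_au^{cc}x_a-\mu_{ab}u^{cc}x_bu^{ab}x_a-\mu_{ab}u^{ab}x_au^{cc}x_b\\
 &+pq\,(u^{ab}x_cu^{ac}x_b+u^{ab}x_bu^{ac}x_c+\tfrac12u^{bc}x_au^{bc}x_a)\bigr).
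\end{align*}
The terms correspond in the order written. This settles even $i.$ The odd case follows, since interchanging the two halves of $\Phi_0$ does not change it.
\end{proof}

\subsection{The complex of the potential}
For $0\le n\le4,$ let $W_i^n\subset G_i\otimes\cdots\otimes G_{i+n-1}$ consist of the contractions of $\Phi_i$ with linear forms on its last $4-n$ factors. For $n\ge1,$ the definition and Lemma \ref{cyclic} give
\begin{equation}\label{eq:inclusions}
 W_i^n\subset W_i^{n-1}\otimes G_{i+n-1},\qquad W_i^n\subset G_i\otimes W_{i+1}^{n-1}.
\end{equation}

Let $\bg_i$ be the row of generators of $G_i,$ and let $\br_i$ be the row of the seven relations in $\R_i.$ Then $\Phi_i=\br_iQ\br_{i+2}^\tp$ for an invertible symmetric matrix $Q$ depending only on $pq.$ Thus $W_i^2=\R_i.$ Every generator can be obtained by contracting a binomial relation, on either side. Hence $W_i^1=G_i,$ and the coefficients $\phi_g$ in the expansion $\Phi_i=\sum\phi_g\otimes g$ over the generators of $G_{i+3}$ form a basis of $W_i^3.$ The dimensions of $W_i^0,\ldots,W_i^4$ are therefore $1,3,7,6,1$ for even $i$ and $1,6,7,3,1$ for odd $i.$

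Put $K_i^n=W_i^n\otimes\mP_{i+n},$ and let $d:K_i^n\to K_i^{n-1}$ multiply the last factor of $W_i^n$ into $\mP_{i+n}.$ By \eqref{eq:inclusions}, this map is defined, and for $n\ge2$ the last two factors of $W_i^n$ lie in $\R_{i+n-2}.$ So $K_i$ is a complex of right modules.

Define matrices $M_i,N_i$ by $\br_i=\bg_iM_i$ and $\br_i^\tp=N_i\bg_{i+1}^\tp.$ In the bases above, the differentials are the left multiplications
\begin{equation}\label{eq:complex}
 K_i^4\xrightarrow{\ \bg_{i+3}^\tp\ }K_i^3\xrightarrow{\ QN_{i+2}\ }K_i^2
 \xrightarrow{\ M_i\ }K_i^1\xrightarrow{\ \bg_i\ }K_i^0.
\end{equation}
The presentation of $\L$ by generators and relations says that
\begin{equation}\label{eq:right-end}
 H_0(K_i)=\mS_i,\qquad H_1(K_i)=0.
\end{equation}

\section{The normal quotient}

In this section, we construct the sequence $t$ and describe the quotient $\L/(t).$ Fix a primitive cube root of unity $\zeta.$

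\subsection{The normalizing sequence}
For distinct $a,b,c,$ let $h_a\in\L^i_{i+2}$ denote $x_au^{bc}$ if $i$ is even and $u^{bc}x_a$ if $i$ is odd. Thus $h_1+h_2+h_3=0.$ Put
\[
 t_i=\sum_{a}\zeta^{\pm a}h_a\in\L^i_{i+2}.
\]
Here and below, the upper sign refers to even $i$ and the lower sign to odd $i.$

\begin{proposition}\label{normal}
For every generator $g\in G_i,$ the products $t_ig$ and $gt_{i+1}$ differ by a power of $\zeta.$
\end{proposition}
\begin{proof}
For distinct $a,b,c,$ we apply a binomial relation to the first two letters of a word, and then to its last two letters. Using \eqref{eq:mu}, we find
\begin{align*}
 \mu_{ac}\,x_ah_c&=x_bu^{aa}x_c=\mu_{ac}\,h_bx_a,\\
 u^{aa}h_c&=\mu_{ac}\,u^{ac}x_au^{ab}=h_bu^{aa},\\
 pq\,h_bu^{bc}=\mu_{ca}u^{ac}x_cu^{bb}&=u^{cc}x_au^{bb}=\mu_{ab}u^{cc}x_bu^{ab}=pq\,u^{bc}h_c.
\end{align*}
So $h_bg=gh_c$ for $g\in\{x_a,u^{aa},u^{bc}\},$ and symmetrically $h_cg=gh_b.$ Adding these gives $h_ag=gh_a.$ In other words, $h_kg=gh_{-a-k}$ for every $k$ modulo $3.$ Multiplying by $\zeta^{\pm k}$ and summing, we obtain $t_ig=\zeta^{\mp a}gt_{i+1}.$
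\end{proof}

We write $t$ for any of the $t_i.$ The ideal $(t)$ has components $t\L^{i+2}_j=\L^i_{j-2}t.$ Put $\C=\L/(t).$

\subsection{The quantum projective plane}
Choose $\kappa$ with $\kappa^3=pq^2,$ and define scalars $\beta_{ab}$ by
\[
 \beta_{aa}=1,\qquad\beta_{12}=\zeta\kappa,\qquad\beta_{23}=\beta_{31}=\kappa,\qquad
 \beta_{ab}\beta_{ba}=pq\quad(a\ne b).
\]
For distinct $a,b,c,$ we have $\beta_{ab}^3=pq\,\mu_{ab},$ and
\begin{equation}\label{eq:beta}
 \beta_{ab}^2=\mu_{ab}\beta_{ba},\qquad
 \beta_{ab}\beta_{ac}=pq\,\zeta^a,\qquad \beta_{ba}\beta_{ca}=pq\,\zeta^{-a}.
\end{equation}
Let $\Lambda$ be the quantum polynomial algebra with basis $z^\alpha,$ $\alpha\in\NN^3,$ and product
\[
 z^\alpha z^\gamma=\Bigl(\prod_{a,b}\beta_{ab}^{\alpha_a\gamma_b}\Bigr)z^{\alpha+\gamma}.
\]
It is a domain, graded by $|\alpha|=\alpha_1+\alpha_2+\alpha_3.$ Write $\epsilon_a$ for the standard basis vectors of $\NN^3,$ and $z_a=z^{\epsilon_a}.$

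Give the generators the weights $\wt x_a=\epsilon_a$ and $\wt u^{ab}=\epsilon_a+\epsilon_b.$ The weight $\alpha$ of a word in $\L^i_j$ satisfies $|\alpha|=\rho(j)-\rho(i),$ where $\rho(2m)=3m$ and $\rho(2m+1)=3m+1.$ Read the indices of a word from left to right, writing each $u^{ab}$ with $a\le b.$ The word is \emph{sorted} if this sequence is nondecreasing. For each $\alpha$ with $|\alpha|=\rho(j)-\rho(i),$ there is exactly one sorted word $w_\alpha\in\L^i_j$ of weight $\alpha.$

\begin{proposition}\label{quotient}
The substitution $g\mapsto z^{\wt g}$ induces isomorphisms $\C^i_j\cong\Lambda_{\rho(j)-\rho(i)}$ compatible with products. The sorted words form a basis of $\C^i_j.$
\end{proposition}
\begin{proof}
The substitution sends $r_{ab}$ and $s_{ab}$ to $z^{\epsilon_a+2\epsilon_b}$ multiplied by $\beta_{ab}^2-\mu_{ab}\beta_{ba}$ and $\beta_{ba}^2-\mu_{ba}\beta_{ab},$ respectively. Both scalars vanish by \eqref{eq:beta}. It sends $h_a$ to $pq\,\zeta^{\pm a}z^{(1,1,1)},$ and so kills $r_0,$ $s_0$ and $t.$ Thus it is defined on $\C.$ The image of $w_\alpha$ is a nonzero multiple of $z^\alpha,$ so it remains to see that the sorted words span $\C.$

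In $\C,$ two words of length two with the same endpoints and weight differ by a nonzero scalar. For weight $3\epsilon_a$ there is only one word. For weight $\epsilon_a+2\epsilon_b$ this is the relation $r_{ab}$ or $s_{ab}.$ For weight $(1,1,1),$ the equations $\sum h_a=t=0$ give $h_a=\zeta^{\pm a}h_3.$ An unsorted word has an unsorted pair of adjacent letters, and sorting this pair lowers the index sequence lexicographically. Hence every word is proportional to a sorted one.
\end{proof}

\section{Regularity and the section algebra}

In this section, we show that $K_i$ is a resolution of $\mS_i$ and deduce Theorem \ref{A} and Proposition \ref{B}.

\subsection{Exactness}
We begin with the left end of $K_i$ modulo $t.$

\begin{lemma}\label{left-end}
For all $i,j,$ the following sequence is exact:
\[
 0\longrightarrow W_i^4\otimes\C^{i+4}_j\longrightarrow W_i^3\otimes\C^{i+3}_j
 \longrightarrow W_i^2\otimes\C^{i+2}_j.
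\]
\end{lemma}
\begin{proof}
We use \eqref{eq:complex} and compute in $\Lambda.$ The first map sends $f$ to the family $(z^{\wt g}f),$ indexed by the generators $g$ of $G_{i+3}.$ It is injective. Since $Q$ is invertible, a family $(f_g)$ is a cycle precisely when all relations in $\R_{i+2}$ vanish after each last letter $g$ is replaced by $f_g.$

Suppose that $G_{i+3}=V.$ A cycle $(f_a)$ satisfies $z_b^2f_a=\mu_{ba}z^{\epsilon_a+\epsilon_b}f_b$ for $a\ne b.$ Every monomial of $f_1$ is then divisible by $z_1,$ so $f_1=z_1f.$ After subtracting the boundary of $f,$ we have $f_1=0,$ and the equations force $f_2=f_3=0.$

Suppose that $G_{i+3}=U.$ A cycle $(f_{ab})$ satisfies $z_af_{bb}=\mu_{ab}z_bf_{ab}$ for $a\ne b.$ Every monomial of $f_{12}=f_{21}$ is then divisible by both $z_1$ and $z_2,$ so $f_{12}=z^{\epsilon_1+\epsilon_2}f.$ After subtracting the boundary of $f,$ we have $f_{12}=0.$ The equations now give in turn $f_{11}=f_{22}=0,$ then $f_{13}=f_{23}=0,$ and finally $f_{33}=0.$
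\end{proof}

Define integers $\ell(m)$ and $\ell^i_j$ by
\[
 \sum_{m\in\ZZ}\ell(m)y^m=\frac1{(1-y)^3(1-y^3)},\qquad \ell^i_j=\ell\bigl(\rho(j)-\rho(i)\bigr),
\]
with $\ell(m)=0$ for $m<0.$ Proposition \ref{quotient} gives $\ell^i_j=\ell^i_{j-2}+\dim\C^i_j.$

\begin{lemma}\label{numerical}
If $j>i,$ then $\sum_{n=0}^4(-1)^n\dim W_i^n\cdot\ell^{i+n}_j=0.$
\end{lemma}
\begin{proof}
For even and odd $i,$ respectively, the polynomial $\sum_n(-1)^n\dim W_i^n\,y^{\rho(i+n)-\rho(i)}$ is
\begin{align*}
 1-3y+7y^3-6y^4+y^6&=(1-y)^3(1-y^3-3y^2),\\
 1-6y^2+7y^3-3y^5+y^6&=(1-y)^3(1-y^3+3y).
\end{align*}
The sum in question is therefore the coefficient of $y^m,$ where $m=\rho(j)-\rho(i)>0,$ in $1-3y^2/(1-y^3)$ or in $1+3y/(1-y^3).$ It vanishes, because $m\not\equiv2\pmod3$ for even $i$ and $m\not\equiv1\pmod3$ for odd $i.$
\end{proof}

\begin{theorem}\label{exact}
For all $i,j\in\ZZ$:
\begin{enumerate}
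\item right multiplication by $t$ is an injection $\L^i_{j-2}\to\L^i_j$;
\item $\dim\L^i_j=\ell^i_j$;
\item the component $(K_i)_j$ has no homology in positive degrees.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $j-i.$ All three claims are clear for $j\le i,$ so let $j>i.$ For $n=2,3,4,$ claim (1) for the pair $(i+n,j)$ gives an exact sequence
\[
 0\longrightarrow(K_i^n)_{j-2}\xrightarrow{\ \cdot t\ }(K_i^n)_j
 \longrightarrow W_i^n\otimes\C^{i+n}_j\longrightarrow0.
\]
Together these form a short exact sequence of three-term complexes. The outer complexes have $H_4=H_3=0,$ by claim (3) for $(i,j-2)$ and by Lemma \ref{left-end}. The same is then true of the middle one. In view of \eqref{eq:right-end}, the only possible homology of $(K_i)_j$ is $H=H_2.$

Let $Z$ be the kernel of the map in (1). Claim (2) for $(i,j-2)$ gives
\[
 \dim\L^i_j=\ell^i_{j-2}-\dim Z+\dim\C^i_j=\ell^i_j-\dim Z,
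\]
while $\dim\L^{i+n}_j=\ell^{i+n}_j$ for $n\ge1$ by induction. By Lemma \ref{numerical}, the Euler characteristic of $(K_i)_j$ is
\[
 \dim H=\sum_{n=0}^4(-1)^n\dim W_i^n\cdot\dim\L^{i+n}_j=-\dim Z.
\]
Hence $H=0$ and $Z=0,$ which proves all three claims.
\end{proof}

\subsection{Artin--Schelter regularity}\label{subsec:AS}
We read Theorem \ref{A} off the complex \eqref{eq:complex}.

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{exact}, the algebra $\L$ has polynomial growth and $K_i$ is the minimal resolution of $\mS_i.$ So $\L$ is Koszul of global dimension $4.$

The dual complex $\bigoplus_j\Hom(K_i,\mP_j)$ consists of left modules, and its differentials are the right multiplications by $\bg_i,$ $M_i,$ $QN_{i+2},$ $\bg_{i+3}^\tp.$ Apply the reversal \eqref{eq:reversal} and transpose. This interchanges the roles of $M$ and $N,$ and gives the complex of right $\L(q,p)$-modules with differentials
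\[
 \bg_{k+3}^\tp,\quad N_{k+2},\quad M_kQ,\quad\bg_k,\qquad k=1-(i+4).
\]
Up to the automorphism $Q$ of the middle term, this is the resolution $K_k$ over $\L(q,p).$ Hence $\Ext^n(\mS_i,\mP_j)$ is $\kk$ for $(n,j)=(4,i+4)$ and is zero otherwise. The condition for left modules follows by \eqref{eq:reversal}.
\end{proof}

\subsection{The noetherian property}
By Proposition \ref{quotient} and induction on $j-i,$ the elements
\begin{equation}\label{eq:basis}
 t^kw_\alpha,\qquad(k,\alpha)\in\NN^4,\quad 3k+|\alpha|=\rho(j)-\rho(i),
\end{equation}
span $\L^i_j.$ There are $\ell^i_j$ of them, so they form a basis. Propositions \ref{normal} and \ref{quotient} show that composable basis elements satisfy
\begin{equation}\label{eq:product}
 t^kw_\alpha\cdot t^lw_\gamma\in\kk^*\,t^{k+l}w_{\alpha+\gamma}+t^{k+l+1}\L.
\end{equation}
Define the \emph{exponent} of a nonzero element of $\L^i_j$ to be the lexicographically smallest $(k,\alpha)$ occurring in it. By \eqref{eq:product}, composable nonzero elements have a nonzero product, whose exponent is the sum of their exponents.

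\begin{proposition}\label{noetherian}
Both $\L$ and $\widetilde R$ are left and right noetherian.
\end{proposition}
\begin{proof}
Let $I\subset\mP_i$ be a submodule. By Dickson's lemma, the set of exponents of nonzero homogeneous elements of $I$ has finitely many minimal members for the componentwise order on $\NN^4.$ Choose elements $f_1,\ldots,f_s\in I$ realizing them. Any nonzero $f\in I_j$ has the same exponent as some product $f_r\,t^kw_\alpha\in I_j.$ Subtracting a multiple of this product gives zero or raises the exponent. Only finitely many exponents occur in $\L^i_j,$ so $f_1,\ldots,f_s$ generate $I.$

This argument applies equally to submodules of $\L e_i$ and to graded one-sided ideals of $\widetilde R.$ For an $\NN$-graded algebra it suffices to consider graded ideals.
\end{proof}

\subsection{The section algebra}\label{subsec:section}
We now restrict the basis \eqref{eq:basis} to even indices.

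\begin{proof}[Proof of Proposition \ref{B}]
The algebra $\widetilde R$ is noetherian by Proposition \ref{noetherian}, and
\[
 \dim\widetilde R_m=\ell(3m)=\sum_{k=0}^m\binom{3k+2}2=\tfrac32(m+1)^3-\tfrac12(m+1).
\]

The space $\widetilde R_1$ has a basis consisting of $t$ and the ten sorted words $x_au^{bc}.$ Put $t$ first and order the others lexicographically. For two such words $w,w',$ declare $tt$ and $tw$ admissible, and declare $ww'$ admissible if it is sorted. The words with admissible adjacent pairs are exactly the basis elements \eqref{eq:basis}. The product $wt$ is proportional to $tw.$ By \eqref{eq:product}, an unsorted product $ww'$ is a multiple of its sorting plus words beginning with $t,$ and all of these are smaller than $ww'.$ By Proposition \ref{priddy}, the algebra $\widetilde R$ is quadratic and Koszul.

The element $t\in\widetilde R_1$ is normal and regular, and $\widetilde R/(t)$ is the Veronese subalgebra $\Lambda^{(3)}.$ In the latter, $z_1^3,z_2^3,z_3^3$ are normal of degree one, and the monomial basis shows that each is regular modulo the preceding ones. The final quotient has basis $z^\alpha$ with all $\alpha_a\le2$ and $3\mid|\alpha|.$ The coefficient of $z^{(2,2,2)}$ defines a perfect pairing on it, matching $\alpha$ with $(2,2,2)-\alpha.$ So this quotient is Frobenius with socle in degree two, and hence AS-Gorenstein with parameters $(0,-2).$ Four applications of Proposition \ref{rees} show that $\widetilde R$ is AS-Gorenstein with parameters $(4,2).$
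\end{proof}

\section{The minifold and its Serre functor}\label{sec:minifold}

In this section, we prove Theorem \ref{C}. By Theorem \ref{A} and Proposition \ref{noetherian}, Theorem \ref{helix} applies to $\L.$ The algebra $B=\bigoplus_{0\le i,j\le3}\L^i_j$ is finite-dimensional and directed, hence smooth and proper. Let $\mathsf M_{72}(p,q)$ be the corresponding noncommutative scheme. Then $\Perf(\mathsf M_{72}(p,q))\simeq\D,$ and $S(\barP_i)\simeq\barP_{i+4}[3]$ because $(\barP_{-i})$ is a helix.

\subsection{The Serre functor}
We determine the action of $S$ on morphisms from the cyclic symmetry of the potential.

\begin{proposition}\label{serre}
The isomorphisms $S(\barP_i)\simeq\barP_{i+4}[3]$ can be chosen so that $S(f)=\theta^2(f)[3]$ for all $f:\barP_i\to\barP_j.$
\end{proposition}
\begin{proof}
For $i<j,$ there are no nonzero $f.$ This follows from exceptionality if $j<i+4,$ and from Serre duality and geometricity otherwise. It is therefore enough to treat the generators $g\in G_i=\Hom(\barP_{i+1},\barP_i).$

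Start with arbitrary isomorphisms. Serre duality provides nonzero traces $\tr_i$ on the one-dimensional spaces $\Hom(\barP_i,\barP_{i+4}[3]),$ such that
\begin{equation}\label{eq:trace}
 \tr_i\bigl(S(g)\circ\eta\bigr)=\tr_{i+1}(\eta\circ g)
 \qquad\text{for all }\eta:\barP_i\to\barP_{i+5}[3].
\end{equation}
Consider the following complexes, placed in degrees $-3,\ldots,0$:
\[
 X=\pi(K_i^4\to\cdots\to K_i^1),\qquad Y=\pi(K_{i+1}^3\to\cdots\to K_{i+1}^0).
\]
The complexes $\pi K_i$ and $\pi K_{i+1}$ are acyclic, so the omitted differentials identify $X$ with $\barP_i$ and $\barP_{i+5}[3]$ with $Y.$ Let $\pr:X\to\barP_{i+4}[3]$ be the projection onto the first term, and let $\iota:\barP_{i+1}\to Y$ be the inclusion of the last term. If $\pr$ were zero in $\D,$ the identity of $X$ would factor through $\pi(K_i^3\to K_i^2\to K_i^1).$ This is impossible, since $(\barP_{i+3},\ldots,\barP_i)$ is exceptional. Thus $\tr_i(\pr)\ne0.$

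Write $\Phi_i=\sum g\otimes\phi_g,$ so that $\Phi_{i+1}=\sum\phi_g\otimes\theta^2(g)$ by Lemma \ref{cyclic}. Under our identifications, $g$ is the inclusion of the summand $g\otimes\barP_{i+1}$ of the last term of $X.$ Similarly, $\theta^2(g)[3]$ is the projection onto the summand $\phi_g\otimes\barP_{i+4}$ of the first term of $Y.$ For a generator $g'\in G_i,$ contraction of the first tensor factor with the dual basis vector defines a chain map $\eta_{g'}:X\to Y,$ by \eqref{eq:inclusions}. Looking at the last and first terms, we see that
\[
 \eta_{g'}\circ g=\delta_{gg'}\,\iota,\qquad
 \theta^2(g)[3]\circ\eta_{g'}=\delta_{gg'}\pr.
\]

Write $S(g)=\sum_{g'}\sigma_{gg'}\theta^2(g')[3].$ Taking $\eta=\eta_{g'}$ in \eqref{eq:trace} gives
\[
 \sigma_{gg'}\tr_i(\pr)=\delta_{gg'}\tr_{i+1}(\iota).
\]
So the invertible matrix $\sigma$ is a scalar $\lambda_i.$ Rescaling the isomorphisms $S(\barP_i)\simeq\barP_{i+4}[3]$ by constants $c_i$ multiplies $\lambda_i$ by $c_i/c_{i+1}.$ We choose the $c_i$ recursively so that all $\lambda_i$ become $1.$
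\end{proof}

\subsection{The anticanonical algebra and the Euler degree}
The remaining assertions follow from Proposition \ref{serre} and the dimensions $\ell^i_j.$

\begin{proof}[Proof of Theorem \ref{C}]
Part (1) follows from Theorems \ref{helix} and \ref{exact}, since $\rho(0),\ldots,\rho(3)$ are $0,1,3,4$ and $\ell(0),\ldots,\ell(4)$ are $1,3,6,11,18.$ Part (2) is Proposition \ref{serre}. It gives $T\barP_i=\barP_{i-4}$ and $T(f)=\theta^{-2}(f).$ Hence $\Hom(\barP_0,T^m\barP_0)=\L^{-4m}_0=\widetilde R_{2m},$ and the product is concatenation of words. This proves (3).

For $r\in\{0,1,2\},$ the function $\ell(3k+r)=\sum_{s=0}^k\binom{3s+r+2}2$ is a cubic polynomial in $k\ge0.$ Therefore, for $0\le i,j\le3,$
\[
 \chi(\barP_i,T^m\barP_j)=\ell\bigl(6m+\rho(i)-\rho(j)\bigr)
\]
is a polynomial of degree exactly three in $m\ge1.$ The Euler form is nondegenerate, so $(T_*-1)^4=0$ and $(T_*-1)^3\ne0$ on the four-dimensional space $K_0(\D)\otimes\QQ.$ Thus $\mathsf M_{72}(p,q)$ is a minifold. The matrix $A+A^\tp$ annihilates $v=(-1,2,-2,1)^\tp.$ As $v_4=1,$ the Euler degree is the last diagonal entry of the adjugate:
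\[
 \det\begin{pmatrix}2&3&11\\3&2&6\\11&6&2\end{pmatrix}=72.
\]
This proves (4).

It remains to check the Fano property for $E=\barP_0.$ This is a formal consequence of having a geometric helix \cite[Proposition 2.7]{LO1}, and in our case it can be seen directly. The required vanishing holds by geometricity. Theorem \ref{helix} identifies $\D(B)$ with $\D(\QGr R)$ and $E$ with $\pi R.$ The grading shift $(1)$ sends $\barP_i$ to $\barP_{i-4}$ and $f$ to $\theta^{-2}(f),$ just as $T$ does. Both functors lift to DG functors, so $T^{-1}\circ(1)$ is given by a complex of $B$-bimodules \cite{Ke}. The cohomology of this complex is the diagonal bimodule in degree zero, whence $T\simeq(1).$ The functor \eqref{eq:fano} now becomes $F\mapsto\pi\bigl((\mathbf R\omega F)_{\ge0}\bigr),$ where $\omega$ is right adjoint to $\pi.$ Truncation does not change the image under $\pi,$ and $\pi\circ\mathbf R\omega\simeq\mathrm{id}.$ So \eqref{eq:fano} is an equivalence.
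\end{proof}

\begin{thebibliography}{BSW}

\bibitem[ATV]{ATV} M. Artin, J. Tate, M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol. I, Birkh\"auser, Boston, 1990, 33--85.

\bibitem[BSW]{BSW} R. Bocklandt, T. Schedler, M. Wemyss, \emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra \textbf{214} (2010), 1501--1522.

\bibitem[BP]{BP} A. Bondal, A. Polishchuk, \emph{Homological properties of associative algebras: the method of helices}, Russian Acad. Sci. Izv. Math. \textbf{42} (1994), 219--260.

\bibitem[CKS]{CKS} A. Chirvasitu, R. Kanda, S. P. Smith, \emph{New Artin--Schelter regular and Calabi--Yau algebras via normal extensions}, arXiv:1706.05754.

\bibitem[DV]{DV} M. Dubois-Violette, \emph{Multilinear forms and graded algebras}, J. Algebra \textbf{317} (2007), 198--225.

\bibitem[ELO]{ELO} A. Efimov, V. Lunts, D. Orlov, \emph{Deformation theory of objects in homotopy and derived categories III: abelian categories}, Adv. Math. \textbf{226} (2011), 3857--3911.

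\bibitem[GK]{GK} J. Gaddis, D. Keeler, \emph{Normal extensions of twisted graded Calabi--Yau algebras}, arXiv:2606.14653.

\bibitem[Ke]{Ke} B. Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., Z\"urich, 2006, 151--190.

\bibitem[Lv]{Lv} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[LO1]{LO1} K. Loginov, D. Orlov, \emph{Non-commutative Fano varieties and three-dimensional minifolds}, arXiv:2609.39766.

\bibitem[LO2]{LO2} K. Loginov, D. Orlov, \emph{Three-dimensional noncommutative Fano minifolds}, arXiv:2610.31250.

\bibitem[PP]{PP} A. Polishchuk, L. Positselski, \emph{Quadratic algebras}, University Lecture Series \textbf{37}, Amer. Math. Soc., Providence, 2005.

\bibitem[VB]{VB} M. Van den Bergh, \emph{Noncommutative quadrics}, Int. Math. Res. Not. (2011), no. 17, 3983--4026.

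\bibitem[Zh]{Zh} Jun Zhang, \emph{Artin--Schelter regular algebras, subalgebras, and pushouts}, arXiv:0712.2551.

\end{thebibliography}

\end{document}
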